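\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the sharp discrete Hardy-Rellich inequalities on $\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp discrete Hardy-Rellich inequalities of arbitrary order on $\N$, due to Huang and Ye. One telescoping sum and the Cauchy-Schwarz inequality yield $\|\nabla^k u\|\geq (k-\frac12)\|\nabla^{k-1}(u/n)\|$, and the theorem follows by repeating this step. No weighted Hardy inequality, ground state or estimate of an auxiliary function is needed. The optimality of the constants is checked directly, and the same argument covers the $\ell^p$ setting.
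\end{abstract}

\maketitle

\section{Introduction}

The classical inequality of Hardy \cite[Theorem 326]{HLP}, written for differences and with exponent $2$, says that every finitely supported real sequence with $u_0=0$ satisfies
\begin{equation}\label{hardy}
\sum_{n\geq 1}(u_n-u_{n-1})^2\geq \frac14\sum_{n\geq 1}\frac{u_n^2}{n^2}.
\end{equation}

\medskip
To state its higher order versions, let $\N=\{0,1,2,\ldots\}$. For $k\geq1$, let $E_k$ be the space of finitely supported real sequences on $\N$ with $u_0=\dots=u_{k-1}=0$, extended by zero to the negative integers. Put
$$\nabla u_n=u_n-u_{n-1},\qquad \Delta u_n=2u_n-u_{n+1}-u_{n-1},\qquad \|u\|^2=\sum_n u_n^2,$$
and let $\Delta^{\frac\ell2}=\nabla\Delta^{\frac{\ell-1}2}$ when $\ell$ is odd. We write $u/n$ for the sequence $(u_n/n)$. Quotients of this kind are taken to be zero wherever $u_n=0$. Both $\nabla$ and the division by $n$ map $E_k$ into itself.

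\medskip
Gupta \cite{Gup} obtained analogues of \eqref{hardy} for every $\Delta^{\frac\ell2}$ by Fourier analysis, with explicit but non-optimal constants. The best constant was found by Gerhat-Krej\v{c}i\v{r}\'{\i}k-\v{S}tampach \cite{GKS} for $\ell=2$, and then by Huang-Ye \cite[Theorem 1.1]{HY} for all orders.

\begin{thm}[Huang-Ye]\label{main}
For every integer $\ell\geq1$ and every $u\in E_\ell$,
\begin{equation}\label{HR}
\sum_{2n\geq\ell}|\Delta^{\frac\ell2}u_n|^2\geq c_\ell^2\sum_{n\geq\ell}\frac{u_n^2}{n^{2\ell}},
\qquad\mbox{where }\; c_\ell=\frac{(2\ell)!}{4^\ell\,\ell!}=\prod_{k=1}^\ell\Big(k-\frac12\Big).
\end{equation}
The constant $c_\ell^2$ is optimal.
\end{thm}

The proof in \cite{HY} iterates a first order Hardy inequality with shifted weights $(n-1)^\alpha$, $\alpha<0$, and this is where the work lies. A ground state transform reduces that inequality to a lower bound for an auxiliary function, whose third derivative is then studied in four ranges of $\alpha$. The shortest written proof of \eqref{HR} that we know is due to \v{S}tampach-Waclawek \cite{SW2}, and is valid in $\ell^p$. It follows the same plan with a ratio of Gamma functions as ground state, so that only the convexity of the auxiliary function has to be verified. In both papers, optimality is obtained by passing to the continuous inequality.

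\medskip
Theorem \ref{main} also follows from stronger results. The optimal weights of \cite{SW1,SW3,SW4} imply it, and they are again built from a carefully chosen positive sequence. So does Knopp's inequality for Ces\`aro means of order $\ell$ \cite{K}, whose relation to Rellich inequalities is discussed by Das-Manna \cite{DM}. Along this last route, with Hardy's argument \cite{H}, one inverts $\nabla^\ell$, writes the resulting means as a Beta integral of Euler means, bounds the Euler means, and applies Minkowski's integral inequality.

\medskip
Our purpose is to prove \eqref{HR} with none of these tools. We never put a weight on a difference of $u$. Instead we divide $u$ itself by $n$, and lower the order by one.

\begin{thm}\label{step}
For every integer $k\geq1$ and every $u\in E_k$,
\begin{equation}\label{red}
\|\nabla^k u\|\geq\Big(k-\frac12\Big)\Big\|\nabla^{k-1}\Big(\frac un\Big)\Big\|.
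\end{equation}
\end{thm}

This way of iterating goes back to Gupta. Read through the Fourier transform, \cite[Lemma 3.5]{Gup} is \eqref{red} with $\frac12\sqrt{4k-3}$ in place of $k-\frac12$. Bounds for the derivatives of $u(x)/x$ are also familiar in the continuum, see for instance \cite{CS}. What is new here, to our knowledge, is the sharp constant in \eqref{red}, together with the equality that produces it: if $u\in E_k$ and $w=\nabla^{k-1}(u/n)$, then
\begin{equation}\label{key}
\sum_{n\geq k}w_n\nabla^ku_n=\Big(k-\frac12\Big)\sum_{n\geq k}w_n^2+\frac12\sum_{n\geq k}(n-k)|\nabla w_n|^2.
\end{equation}

To see this, note that $\nabla\big((n-j)f\big)=f+(n-j-1)\nabla f$ for any sequence $f$ and any integer $j$. By induction on $k$, we get the Leibniz rule $\nabla^k(nv)=k\nabla^{k-1}v+(n-k)\nabla^kv$. For $v=u/n$, it reads
\begin{equation}\label{leib}
\nabla^ku_n=kw_n+(n-k)\nabla w_n.
\end{equation}
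Multiplying by $w_n$ and using $2w_n\nabla w_n=|\nabla w_n|^2+w_n^2-w_{n-1}^2$, we find
$$
w_n\nabla^ku_n=\Big(k-\frac12\Big)w_n^2+\frac12(n-k)|\nabla w_n|^2+\frac12\Big[(n-k+1)w_n^2-(n-k)w_{n-1}^2\Big].
$$
Since $w$ has finite support, the brackets telescope to zero when summed over $n\geq k$. This proves \eqref{key}.

\medskip
For $k=1$, the multiplier $u_n/n$ and the telescoping are those of Elliott's proof of \eqref{hardy}, see \cite{E} or \cite[Theorem 326]{HLP}. By \eqref{leib}, his device works at every order. In section 2 we deduce both theorems from \eqref{key}, without using any of the results cited above. Section 3 contains three variations on the argument.

\section{Hardy-Rellich inequalities on $\N$ by reduction of the order}

\noindent
{\bf Proof of Theorem \ref{step}.} The last sum in \eqref{key} is nonnegative, and $w\in E_k$. Hence, by the Cauchy-Schwarz inequality,
$$\Big(k-\frac12\Big)\|w\|^2\leq\sum_{n\geq k}w_n\nabla^ku_n\leq\|w\|\,\|\nabla^ku\|,$$
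which gives \eqref{red}. \qed

\medskip\noindent
{\bf Proof of \eqref{HR}.} Let $m=\lfloor\ell/2\rfloor$. As $\Delta u_n=-\nabla^2u_{n+1}$, we have $\Delta^{\frac\ell2}u_n=(-1)^m\nabla^\ell u_{n+m}$, and $2n\geq\ell$ is equivalent to $n+m\geq\ell$. So the left hand side of \eqref{HR} equals $\|\nabla^\ell u\|^2$. All the sequences $u/n^j$ lie in $E_\ell$, hence in $E_k$ for $1\leq k\leq\ell$. Applying \eqref{red} with $k=\ell,\ell-1,\ldots,1$, we obtain
$$
\|\nabla^\ell u\|\geq\Big(\ell-\frac12\Big)\Big\|\nabla^{\ell-1}\Big(\frac un\Big)\Big\|\geq\cdots\geq\Big(\ell-\frac12\Big)\Big(\ell-\frac32\Big)\cdots\frac12\,\Big\|\frac u{n^\ell}\Big\|.
$$
Squaring gives \eqref{HR}. \qed

\medskip
To finish the proof of Theorem \ref{main}, we test \eqref{HR} on a truncation of $n^{\ell-\frac12}$. This is the usual choice in the continuum (see \cite[section 4]{SW2}), and it can be used on $\N$ directly.

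\begin{prop}\label{sharp}
For every $\ell\geq1$, the inequality \eqref{HR} fails on $E_\ell$ if $c_\ell$ is replaced by a larger number.
\end{prop}

\noindent
{\bf Proof.} Fix $\psi\in C^\infty(0,\infty)$ with $\psi(x)=x^{\ell-\frac12}$ for $x\leq1$ and $\psi(x)=0$ for $x\geq2$. Since $\psi^{(\ell)}(x)=c_\ell x^{-\frac12}$ on $(0,1]$, there is a constant $C$ such that $|\psi^{(\ell)}(x)|^2\leq c_\ell^2/x+C$ for all $x>0$. For an integer $M\geq2\ell$, define $u\in E_\ell$ by
$$u_n=M^{\ell-\frac12}\,\psi\Big(\frac nM\Big),\qquad n\geq\ell.$$
If $n\geq2\ell$, the mean value theorem for $\ell$-th differences provides $\xi_n\in[n-\ell,n]$ such that
$$
|\nabla^\ell u_n|^2=\frac1M\Big|\psi^{(\ell)}\Big(\frac{\xi_n}M\Big)\Big|^2\leq\frac{c_\ell^2}{n-\ell}+\frac CM.
$$
Moreover, $\nabla^\ell u_n$ is independent of $M$ for $n<2\ell$, and vanishes for $n\geq2M+\ell$. Therefore, as $M\to\infty$,
$$
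\|\nabla^\ell u\|^2\leq c_\ell^2\ln M+O(1),\qquad\mbox{while }\;\sum_{n\geq\ell}\frac{u_n^2}{n^{2\ell}}\geq\sum_{n=\ell}^M\frac1n=\ln M+O(1).
$$
The claim follows. \qed

\begin{rem}
The constant in \eqref{red} is optimal too. A larger one for some $k$ would, by the chain of inequalities above, improve \eqref{HR} for $\ell=k$.
\end{rem}

\section{Further remarks}

The same computation gives quick proofs of three other known inequalities. None of them is needed for Theorem \ref{main}.

\subsection{} Let $p>1$, $u\in E_k$ and $w=\nabla^{k-1}(u/n)$. Put $z_n=|w_n|^{p-1}\operatorname{sgn}w_n$. The convexity of $|t|^p$ gives $pz_n\nabla w_n\geq|w_n|^p-|w_{n-1}|^p$. Multiplying \eqref{leib} by $z_n$ and summing, we get
$$
\sum_{n\geq k}z_n\nabla^ku_n\geq k\|w\|_p^p+\frac1p\sum_{n\geq k}(n-k)\big(|w_n|^p-|w_{n-1}|^p\big)=\Big(k-\frac1p\Big)\|w\|_p^p.
$$
H\"older's inequality yields $\|\nabla^ku\|_p\geq(k-\frac1p)\|w\|_p$, and by iteration
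$$
\sum_{n\geq\ell}|\nabla^\ell u_n|^p\geq\prod_{k=1}^\ell\Big(k-\frac1p\Big)^p\,\sum_{n\geq\ell}\frac{|u_n|^p}{n^{\ell p}},\qquad\forall\;u\in E_\ell.
$$
This is the inequality of \cite[Theorem 1]{SW2}. The proof of Proposition \ref{sharp}, with $\ell-\frac1p$ in place of $\ell-\frac12$ and $p$-th powers in place of squares, shows that its constant is optimal.

\subsection{} For $k<\ell$, we have used only part of the boundary conditions. If $u\in E_\ell$ and $1\leq k\leq \ell$, we may apply \eqref{red} to the translate $(u_{n+\ell-k})\in E_k$, which amounts to dividing $u$ by $n-\ell+k$ instead of $n$. The iteration then gives
\begin{equation}\label{knopp}
\|\nabla^\ell u\|^2\geq c_\ell^2\sum_{n\geq\ell}\frac{u_n^2}{\big[n(n-1)\cdots(n-\ell+1)\big]^2},\qquad\forall\;u\in E_\ell.
\end{equation}
The numbers $u_{n+\ell}/\binom{n+\ell}{\ell}$, $n\geq0$, are the Ces\`aro means of order $\ell$ of the sequence $(\nabla^\ell u_{n+\ell})_{n\geq0}$. So \eqref{knopp} is the difference form of Knopp's inequality \cite{K} with exponent $2$. Its weight is still smaller than the optimal one of \cite{SW3,SW4}, which we do not recover here.

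\subsection{} Finally, Elliott's device also proves the weighted inequality \cite[Theorem 1.2]{HY}, which we have bypassed. Let $\beta>0$, $u\in E_2$ and $w=u/n^{\beta+1}$. For $n\geq2$, Bernoulli's inequality gives $n^{\beta+1}(n-1)^{-\beta}\geq n+\beta$, so that
$$
\frac{w_n\nabla u_n}{(n-1)^\beta}\geq(n+\beta)w_n^2-(n-1)w_nw_{n-1}\geq\Big(\beta+\frac12\Big)w_n^2+\frac12\Big[nw_n^2-(n-1)w_{n-1}^2\Big].
$$
As $w_1=0$, the brackets sum to zero over $n\geq 2$, and the Cauchy-Schwarz inequality yields
$$
\sum_{n\geq2}\frac{|\nabla u_n|^2}{(n-1)^{2\beta}}\geq\Big(\beta+\frac12\Big)^2\sum_{n\geq2}\frac{u_n^2}{n^{2\beta+2}}.
$$
This is the inequality of Huang-Ye with $\alpha=-2\beta$.

\end{document}
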